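\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sw}{\sqsubseteq}
\newcommand{\ssw}{\sqsubset}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\Ctwo}{\mathsf{C}^2}
\newcommand{\AEE}{\mathsf{2AEXP}_{\mathrm{pol}}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\orb}[1]{\langle #1\rangle}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
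\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\setminus}{\smallsetminus}

\title{The exact complexity of the two-variable logic of subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic $\FO^2(A^*,\sw)$ is the two-variable first-order logic of
words ordered by the subword relation. It was known to be
$\mathsf{PSPACE}$-hard and to be decidable in doubly exponential
alternating time. For its extension by regular predicates, only
nonelementary algorithms were known.

We show that, over every alphabet with at least two letters, both
logics are complete for doubly exponential alternating time with
polynomially many alternations. They thus have the same complexity as
Presburger arithmetic. The lower bound needs no constants and no
predicate other than the order. The upper bound allows constants,
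arbitrary regular predicates, and threshold counting quantifiers.
\end{abstract}

\section{Introduction}

A word $u$ is a \emph{subword} of a word $v$, written $u\sw v$, if it
can be obtained from $v$ by deleting letters. The \emph{logic of
subwords} is the first-order logic of the partial order $(A^*,\sw)$,
where $A$ is a finite alphabet. Its variables range over words, not
over the positions of a word. It comes in three versions: the
\emph{pure} logic has only the order, the \emph{basic} logic adds a
constant for each word, and the \emph{extended} logic further adds a
predicate for each regular language.

The basic logic is undecidable with three variables~\cite{KS15}, and
so is its existential fragment~\cite{HSZ17}. With two variables, even
the extended logic is decidable~\cite{KS15}. In this article we
determine the complexity of the two-variable fragment in all three
versions.

\subsubsection*{Related work.}
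The decision procedure of Karandikar and Schnoebelen~\cite{KS15}
eliminates quantifiers by automata constructions, at the price of a
tower of exponentials. The same authors then proved that a formula
$\phi$ of the basic logic defines a piecewise-testable property of
height $2^{2^{O(|\phi|)}}$, and derived a $\mathsf{3EXPTIME}$ upper
bound for that logic~\cite[Theorem~7.5]{KS19}.

Kuske and Zetzsche extended decidability to counting
quantifiers~\cite{KZ19}. Kuske and Schwarz~\cite{KuS20,KuS23} obtained
the best upper bound so far: doubly exponential space, and more
precisely doubly exponential alternating time with linearly many
alternations. Their result allows threshold counting, but it requires
all predicates to be piecewise-testable.

To our knowledge, two gaps remained. The best lower bound for any of
the three versions was $\mathsf{PSPACE}$-hardness~\cite{KS15}, and no
elementary upper bound was available for the extended logic.

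\subsubsection*{Our contribution.}
We close both gaps. Write $\AEE$ for the class of problems solved by
alternating machines in doubly exponential time with polynomially many
alternations. Theorem~\ref{thm-main} states that, as soon as
$|A|\geq 2$, \emph{the pure, basic and extended two-variable logics
are all $\AEE$-complete, with or without threshold counting}. On the
way we show that the $2^{2^{O(|\phi|)}}$ height bound of~\cite{KS19}
is optimal.

For the upper bound, the obstacle is that the words incomparable with
some member of a regular language need not form a piecewise-testable
language~\cite[Section~6]{KS19}. We show that only nearly periodic
words are responsible for this, and we refine Simon's congruence so as
to keep track of them. The resulting algorithm restricts quantifiers
to short words. This is the method of Ferrante and
Rackoff~\cite{FR79}, first applied to this logic in~\cite{KuS20}.

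For the lower bound, we reach doubly exponential numbers by repeated
squaring, as Fischer and Rabin did for theories of
addition~\cite{FiR74}. Our squaring step is adapted from the long
words of small height in~\cite[Section~3.1]{KS19}. The usual way to
keep such an iteration short needs additional variables, so we store
intermediate results in disjoint regions of $A^*$ instead. We then use
the large numbers to interpret the lattice of subsets of a doubly
exponential interval.

\subsubsection*{Outline of the article.}
Section~\ref{sec-basics} fixes notation. Section~\ref{sec-cong}
contains the combinatorics needed for the upper bound.
Sections~\ref{sec-long} and~\ref{sec-sets}, which do not depend on
Section~\ref{sec-cong}, show how the pure logic can describe large
numbers and sets of numbers. Section~\ref{sec-main} proves the main
theorem.

\section{Basic notions}
\label{sec-basics}

Throughout, $A$ is an alphabet with $k\geq 2$ letters. We write $|u|$
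for the length of $u$, $|u|_a$ for its number of $a$'s, and $A^{=j}$
for the set of words of length $j$. A \emph{factor} is a contiguous
subword, and a \emph{block} of $u$ is a maximal nonempty factor that
repeats a single letter. All intervals are intervals of integers.

\subsection{Subwords and closures.}
We write $u\ssw v$ for the strict order and $u\perp v$ for
incomparability. Any two words are related by exactly one of $=$,
$\ssw$, $\sqsupset$, $\perp$. For a language $L$, the sets $\up L$ and
$\down L$ collect the superwords and the subwords of its members. The
sets $\up_<L$ and $\down_<L$ collect the strict ones. The maximal
members of $L$ form the set $\Max(L)=L\setminus\down_<L$.

\subsection{Simon's congruence.}
We write $u\sim_n v$ if every word of length at most $n$ is a subword
of both $u$ and $v$ or of neither. This is a congruence~\cite{Simon75}.
It satisfies $v^n\sim_n v^{n+1}$ for all $v$, and a word shorter than
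$n$ is alone in its class. A language is \emph{piecewise-testable} if
it is closed under some $\sim_n$, and its \emph{height} is the least
such $n$.

\begin{fact}[{\cite[Theorem~5.4]{KS19}}]
\label{fact-down}
If $L$ is accepted by a finite automaton whose simple paths have
length at most $m$, then $\down L$ is closed under $\sim_{2m+2}$.
\end{fact}

We also need the following estimate. A sharp version is due to
Masopust and Thomazo~\cite{MT15}.

\begin{lemma}
\label{lem-prefixes}
The prefixes of a word over $k$ letters lie in at most $(n+1)^k$
classes of $\sim_n$. The prefixes in any one class have consecutive
lengths.
\end{lemma}
\begin{proof}
The second claim holds because the set of subwords grows with the
prefix. We prove the first for all $k\geq0$ by induction, the case
$k=0$ being trivial. Cut the word, from left to right, into shortest
factors containing all $k$ letters and a remainder. The prefixes that
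include $n$ such factors are all equivalent. Any other prefix consists
of the first $i<n$ factors, followed by a prefix of a word that
depends only on $i$ and uses at most $k-1$ letters. This gives at most
$1+n(n+1)^{k-1}\leq(n+1)^k$ classes.
\end{proof}

\subsection{Logics and complexity classes.}
Pure $\FO^2$ formulas are built from the variables $x,y$ and the
predicate $\sw$ with $\neg,\land,\lor,\exists,\forall$. Equality,
$\ssw$ and implication are abbreviations. Formulas are written out as
strings, so subformulas are not shared, and there is no equivalence
connective. In the extended logic, regular predicates are given by
nondeterministic finite automata. The logic $\Ctwo$ adds the
quantifiers $\exists^{\geq t}$, read ``there are at least $t$'', with
$t$ in binary. Constants, automata and thresholds all count towards
the size $|\phi|$.

The class $\AEE$ consists of the problems decided by an alternating
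Turing machine in time $2^{2^{p(n)}}$ with at most $p(n)$
alternations, for some polynomial $p$. It lies between
$\mathsf{2NEXPTIME}$ and $\mathsf{2EXPSPACE}$. Completeness refers to
polynomial-time many-one reductions. Presburger arithmetic is
$\AEE$-complete by a theorem of Berman~\cite{Berman80}.

\section{A congruence for regular predicates}
\label{sec-cong}

In this section we fix a morphism $\mu$ from $A^*$ to a monoid with at
most $s$ elements, and a threshold $t\geq1$. We let
\begin{equation}
\label{eq-params}
P=(s!)^2,\qquad n\geq\max(P,t,8),\qquad N=(n+1)^{k+3}.
\end{equation}
In particular $tP\leq n^2<N$.

\subsection{Pumps and smooth words.}
A \emph{pump} is a word of the form $r^{P/|r|}$ with $1\leq|r|\leq s$.
A pump $v$ has length $P$, and $\mu(v)$ is idempotent because $s!$
divides $P/|r|$.

A word is \emph{smooth} if it is a prefix of $r^\omega$ for some $r$
with $1\leq|r|\leq s$. Letters are smooth, and so are the factors of a
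smooth word. Let $c(x)$ be the least number of smooth words whose
concatenation is $x$. Passing to a factor does not increase $c$, and
deleting one letter increases it by at most one.

\begin{definition}
The relation $\equiv_n$ is the least equivalence on $A^*$ such that
\begin{enumerate}
\item[(E1)] $x_1v^nx_2\equiv_n x_1v^{n+1}x_2$ for all words $x_1,x_2$
and all pumps $v$;
\item[(E2)] $x\equiv_n x'$ whenever $c(x)>n$, $c(x')>n$,
$\mu(x)=\mu(x')$ and $x\sim_n x'$.
\end{enumerate}
\end{definition}

Both kinds of generating pairs are stable under concatenation with a
word on either side, so $\equiv_n$ is a congruence. By inspection of
these pairs, $x\equiv_n x'$ implies $\mu(x)=\mu(x')$ and $x\sim_n x'$,
and $\equiv_{n'}$ refines $\equiv_n$ when $n'\geq n$.

\begin{lemma}
\label{lem-loop}
Every word $z$ with $|z|\geq N$ has a prefix $z_1u$ such that
$z_1u\equiv_n z_1$ and some power of $u$ is a pump.
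\end{lemma}
\begin{proof}
Note that $N\geq n(n+1)P+s(n+1)^k$. Let $z'$ be the prefix of $z$ of
length $n(n+1)P$. If $c(z')\leq n$, then $z'$ has a smooth factor of
length $(n+1)P$. This factor is $v^{n+1}$ for a pump $v$, and (E1)
gives the claim with $u=v$.

Otherwise, more than $s(n+1)^k$ prefixes of $z$ extend $z'$, and $c$
exceeds $n$ on all of them. By Lemma~\ref{lem-prefixes}, some $s+1$
consecutive ones are $\sim_n$-equivalent. Two of these, $z_1$ and
$z_1u$ with $1\leq|u|\leq s$, have the same image under $\mu$, and
(E2) applies.
\end{proof}

\begin{corollary}
\label{cor-pump}
Let $L$ be a class of $\equiv_n$ and let $y\in L$.
\begin{enumerate}
\item (Shrinking.) Inside any factor of $y$ of length at least $N$,
one can delete between $1$ and $P$ letters and remain in $L$.
\item (Growing.) If $|y|\geq N$, there are a factorization $y=y'y''$
and a pump $v$ such that $y'v^jy''\in L$ for all $j\geq0$.
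\item The language $\down L$ is closed under $\sim_{2N+2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) and (2), delete or repeat the factor $u$ of
Lemma~\ref{lem-loop}. By (1), each class has a member shorter than
$N$. Hence the classes are the states of a finite deterministic
automaton that accepts $L$. By Lemma~\ref{lem-loop}, every path of
length $N$ in this automaton repeats a state, and Fact~\ref{fact-down}
gives (3).
\end{proof}

\subsection{Witnesses.}
Let $x$ be a word, $L$ a class of $\equiv_n$, and $R$ one of $=$,
$\ssw$, $\sqsupset$, $\perp$. A \emph{witness} for $x$ is a word
$y\in L$ with $y\mathrel{R}x$. We write $\#_R(x,L)$ for the minimum of
$t$ and the number of witnesses.

\begin{lemma}
\label{lem-witness}
The value $\#_R(x,L)$ is unchanged if one counts only the witnesses
$y$ such that
\begin{enumerate}
\item $|y|<(|x|+2)N$, for any $R$;
\item $|y|<2N$, when $R$ is $\ssw$;
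\item $|y|<N$ or $\bigl||y|-|x|\bigr|\leq tP$, when $R$ is $\perp$ and
$|x|\geq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
From one witness $y$ that violates the condition, we build $t$
witnesses that satisfy it. We use the fact that a monotone sequence of
lengths with steps at most $P$, when it crosses an interval of at
least $tP$ integers, takes at least $t$ values there.

(1) Here $R$ must be $\sqsupset$ or $\perp$. We shrink $y$ as long as
$|y|\geq(|x|+1)N$, which keeps it longer than $x$. If $R$ is $\perp$,
then $x\not\sw y$ is preserved. If $R$ is $\sqsupset$, an occurrence
of $x$ in $y$ leaves $|x|+1$ gaps. One of them has length at least
$N$, and we shrink inside it. In both cases we obtain $t$ witnesses
with lengths in $[(|x|+1)N,(|x|+2)N)$.

(2) Shrink $y$ across the interval $[N,2N)$.

(3) If $|y|>|x|+tP$, shrinking gives $t$ subwords of $y$ in $L$ with
lengths in $(|x|,|x|+tP]$. None of them contains $x$. If
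$N\leq|y|<|x|-tP$, growing gives $t$ superwords of $y$ in $L$ with
lengths in $[|x|-tP,|x|)$. None of them is contained in $x$.
\end{proof}

\subsection{The transfer theorem.}
The next result says that, for fixed $k$, a quantifier costs only a
polynomial increase of $n$.

\begin{theorem}[Transfer]
\label{thm-transfer}
Let $n'=N^2$. If $x\equiv_{n'}x'$, then $\#_R(x,L)=\#_R(x',L)$ for
every class $L$ of $\equiv_n$ and each of the four relations $R$.
\end{theorem}
\begin{proof}
It suffices to treat a generating pair $\{x,x'\}$ of $\equiv_{n'}$.
Then $|x|,|x'|\geq n'$, and we have $x\sim_{n'}x'$ and $x\equiv_n x'$.
The last fact settles the case of equality. The words $x$ and $x'$
have the same strict subwords of length less than $2N$, so
Lemma~\ref{lem-witness}(2) settles the case of $\ssw$. For
$\sqsupset$, growing shows that there are infinitely many witnesses if
$x\in\down L$, and there are none otherwise. The same holds for $x'$,
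and we conclude with Corollary~\ref{cor-pump}(3).

From now on $R$ is $\perp$. Call a word \emph{short} if its length is
less than $N$. Since $x\sim_N x'$, the short witnesses for $x$ and for
$x'$ are the same. We may thus assume that $L$ has a member that is
not short.

\medskip\noindent\emph{Pairs of type (E2).}
By shrinking, $L$ has a member with length in $[N,N+P)$. Growing it
gives words $y_j=y'v^jy''\in L$ with $c(y_j)\leq N+P$. Exactly $t$ of
them have lengths in $[|x|,|x|+tP)$. If one of these were comparable
with $x$, it would yield $x$ after fewer than $tP$ deletions. We would
get $c(x)\leq N+P+tP\leq n'$, contrary to (E2). Hence
$\#_\perp(x,L)=t$, and likewise $\#_\perp(x',L)=t$.

\medskip\noindent\emph{Pairs of type (E1).}
Now $\{x,x'\}=\{x_1v^{n'}x_2,\;x_1v^{n'+1}x_2\}$ for a pump $v$. We do
not specify which word is the longer one, so it suffices to prove
$\#_\perp(x',L)\geq\#_\perp(x,L)$. We may assume $\#_\perp(x',L)<t$.
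Choose $\#_\perp(x,L)$ witnesses for $x$ as in
Lemma~\ref{lem-witness}(3), and let $Y$ consist of those that are not
short. We shall map $Y$ injectively to witnesses for $x'$ that are not
short.

We first find an interval on which all these words are periodic. Let
$y\in Y$. Growing $y$ with $j=0,\ldots,t-1$ gives $t$ members of $L$.
By assumption, one of them is comparable with $x'$. Its length differs
from $|x'|$ by at most $(t-1)P+tP+P=2tP$. Hence $y$ can be obtained
from $x'$ by at most $3tP$ insertions and deletions of letters. Fix
such a transformation for each $y\in Y$.

Among the $n'$ copies of $v$ that follow $x_1$ in $x'$, call a copy
\emph{damaged} if some transformation deletes one of its letters, or
inserts a letter inside it or just after it. At most
$3t^2P\leq3n^3$ copies are damaged. Since $n'\geq n^8$ and $n\geq8$,
there is a run of at least
\[
\frac{n'-3n^3}{3n^3+1}\;\geq\;\frac{n^5}{4}-1\;\geq\;n^4+6n
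\]
consecutive undamaged copies. This run is a factor of each $y\in Y$,
where it is shifted by at most $3nP$ positions. After discarding $3n$
copies at both ends, we find an interval $J$ of $n^4P$ positions on
which every word of $Y\cup\{x,x'\}$ spells a factor of $v^\omega$.

For $w\in Y\cup\{x\}$, define $\sigma(w)$ by duplicating $P$
consecutive letters located in $J$ if $|x'|>|x|$, and by deleting them
if $|x'|<|x|$. By periodicity, the result does not depend on where in
$J$ this is done. We have $\sigma(x)=x'$. For $y\in Y$ we have
$\sigma(y)\in L$ by (E1), because $v^{n+1}$ occurs in $y$ within $J$.
Moreover $|\sigma(y)|\geq|x'|-tP\geq N$. Let $J'$ be $J$ without its
last $P$ positions. The opposite operation, applied to $\sigma(w)$ at
any $P$ consecutive positions of $J'$, restores $w$. In particular
$\sigma$ is injective.

It remains to prove $\sigma(y)\perp x'$ for $y\in Y$. Suppose that one
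of these two words embeds in the other. Their lengths differ by at
most $tP$, so the embedding sends each position $i$ to $i+\delta(i)$,
where $\delta$ is nondecreasing with values in $[0,tP]$. Cut the
beginning of $J'$ into $tP+1$ intervals of $P$ positions. On one of
them $\delta$ is constant. Its image is then an interval too, and lies
in $J'$ because $(tP+1)P+tP\leq(n^4-1)P$. Apply the opposite operation
to this interval in one word and to its image in the other. This
preserves the existence of an embedding, and it produces $y$ and $x$.
That contradicts $y\perp x$.
\end{proof}

\section{Short formulas for long words}
\label{sec-long}

In this section and the next, formulas belong to pure $\FO^2$ and the
alphabet is fixed. From formulas for some languages we get formulas
for their boolean combinations. From a formula for $K$ we get formulas
for $\up K$, $\down K$, $\up_<K$, $\down_<K$ and
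$\{x\mid K\subseteq\down x\}$, by exchanging the two variables and
adding a quantifier. Each of these operations adds a constant to the
size. Applying $\up_<$ to $A^*$ repeatedly defines the words of length
at least $j$, and so each $A^{=j}$ is definable.

Pure formulas cannot name letters or tell left from right. We
therefore let $a,b$ stand for any two distinct letters, and write
$\orb{w}$ for the set of words obtained from $w$ by permuting the
alphabet and possibly reversing.

\subsection{Words on two letters.}
Let $\cW$ be the set of words that use at most two letters, and let
$B_j$ be the set of words in $\cW$ with at most $j$ blocks.

\begin{lemma}
The languages $\cW$, $B_1$, $B_2$ and $B_3$ are definable.
\end{lemma}
\begin{proof}
Let $\Lambda_1$ be the set of words of length $k$ that contain all of
$A^{=1}$. Then $\down\Lambda_1$ consists of the words with no repeated
letter, so
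\[
\cW=A^*\setminus\up(A^{=3}\cap\down\Lambda_1),\qquad
B_1=A^*\setminus\up(A^{=2}\cap\down\Lambda_1).
\]
Let $\Lambda_2$ be the set of words of length $2k$ that contain all of
$A^{=2}$. Such a word has each letter exactly twice. It contains $ba$,
so it does not contain $aabb$. On the other hand
$\Lambda_1\Lambda_1\subseteq\Lambda_2$, so $abab$ and $abba$ belong to
$\down\Lambda_2$. Thus
\begin{align*}
\orb{aabb}&=(\cW\cap A^{=4})\setminus
   \bigl(\up(B_1\cap A^{=3})\cup\down\Lambda_2\bigr),\\
\orb{aba}&=(\cW\cap A^{=3})\setminus\bigl(B_1\cup\down\orb{aabb}\bigr).
\end{align*}
Let $\Lambda_3$ be the set of words of length $2k$ that contain all of
$\orb{aba}$. Again each letter occurs exactly twice, so the projection
of such a word on $\{a,b\}$ is $abab$ or $baba$. Moreover
$\pi\pi\in\Lambda_3$ for each $\pi\in\Lambda_1$. Hence
$\orb{abab}=\cW\cap A^{=4}\cap\down\Lambda_3$. Finally,
$B_2=\cW\setminus\up\orb{aba}$ and $B_3=\cW\setminus\up\orb{abab}$.
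\end{proof}

Until the end of Section~\ref{sec-sets}, \emph{all words, closures and
complements are taken in $\cW$}, and $\neg K$ means $\cW\setminus K$.
For $x\in\{a,b\}^*$, let $\hi(x)$ and $\lo(x)$ be the larger and the
smaller of $|x|_a$ and $|x|_b$. Put
\begin{align*}
Z_n&=\{x\in B_1\mid |x|\leq n\}, & G_n&=\{x\mid\hi(x)>n\},\\
E_n&=\{x\mid\hi(x)=\lo(x)=n\}, & S_n&=\{x\mid\lo(x)=n\}.
\end{align*}
A \emph{formula for the number $n$} is a formula that defines $Z_n$.
We have $Z_0=A^{=0}$ and
\begin{equation}
\label{eq-counts}
\begin{gathered}
Z_{n+1}=B_1\setminus\up_<(B_1\setminus Z_n),\qquad
Z_n=\down_<Z_{n+1},\qquad
G_n=\up(B_1\setminus Z_n),\\
E_n=\Max(\neg G_n),\qquad
\{x\mid\lo(x)\geq n\}=\up E_n.
\end{gathered}
\end{equation}
Hence a bounded number of copies of a formula for $n$ suffice to
compare $\hi(x)$ or $\lo(x)$ with $n$.

\subsection{Squaring.}
As in~\cite[Section~3.1]{KS19}, we measure a block of $a$'s with a
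subword that keeps all the $b$'s. Let
\[
F_n=B_3\cap G_n\cap\up E_n,\qquad W_n=\up E_n\setminus\up F_n.
\]

\begin{lemma}
\label{lem-square}
Let $n\geq1$. Then $\hi(x)\leq n^2$ for all $x\in W_n$, and
$(a^nb)^n\in W_n$.
\end{lemma}
\begin{proof}
Let $x\in W_n$ with $|x|_a\geq|x|_b\geq n$. Keep all its $a$'s and $n$
of its $b$'s, which gives a word $a^{i_0}ba^{i_1}\cdots ba^{i_n}$. The
subwords $a^{i_0}b^na^{i_n}$ and $b^ja^{i_j}b^{n-j}$, for $0<j<n$, lie
in $B_3\setminus F_n$. Each of these $n$ words therefore has at most
$n$ letters $a$, and $|x|_a\leq n^2$.

Suppose that $(a^nb)^n$ has a subword in $F_n$. This subword has all
$n$ letters $b$, and more than $n$ letters $a$. It thus takes $a$'s
from two different blocks and contains $abab$, which is impossible in
$B_3$.
\end{proof}

\subsection{Iterated squaring.}
Lemma~\ref{lem-square} gives $Z_{n^2}=B_1\cap\down W_n$. This
expression mentions $Z_n$ several times and with both signs, so plain
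iteration would produce formulas of exponential size. The next proof
reorganizes the computation so that each step mentions the previous
one only once.

\begin{theorem}[Large numbers]
\label{thm-large}
There is a formula of size $O(j)$ for the number $2^{2^j}$, computable
in time polynomial in $j$.
\end{theorem}
\begin{proof}
Partition $\cW$ into seven \emph{sorts}, each defined by a fixed
formula:
\[
S_0,\ S_1,\ S_2,\ S_3,\ S_4,\qquad
T=\up E_5\cap B_3,\qquad U=\up E_5\setminus B_3.
\]
The sorts $S_1,\ldots,S_4$ are called \emph{registers}. A language $H$
\emph{holds} a language $K$ on a sort $S$ if $H\cap S=K\cap S$.

An \emph{update} of the sort $S$ turns $H$ into a language $H'$ that
agrees with $H$ outside $S$. For $x\in S$, membership in $H'$ is given
by
\[
\exists y\,\bigl(\theta(x,y)\land y\in H\bigr)
\qquad\text{or by}\qquad
\forall y\,\bigl(\theta(x,y)\to y\in H\bigr),
\]
where $\theta$ is a fixed formula. If we replace $\theta$ with
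$(x\in S\land\theta)\lor(x\notin S\land x=y)$, the same expression
defines $H'$ everywhere. It contains a single occurrence of $H$, so
\emph{an update adds only a constant to the size of a formula}.

The \emph{dual} of an update uses the other one of the two forms, with
the same $\theta$. If the contents of the sorts read through $\theta$
are complemented, the dual update writes the complement of the
original result on $S$.

Let $n\geq5$, and assume that $H$ holds $G_n$ on one register and
$\neg G_n$ on another. We claim that $22$ updates, independent of $n$,
make it hold $G_{n^2}$ and $\neg G_{n^2}$ on the two remaining
registers. For $X\in\{T,U\}$ and any register $R$, we have the
following equivalences.
\[
\begin{array}{cl@{\quad}r@{\;\iff\;}l}
\text{(a)}&x\in X:& x\in G_n
  &\exists y\in X'\,(y\sw x\land y\in G_n),\text{ where }X'=R,\\[2pt]
\text{(b)}&x\in X:& x\in G_n\cup E_n
  &\forall y\in X\,(x\ssw y\to y\in G_n),\\[2pt]
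\text{(c)}&x\in X:& x\in E_n
  &x\in G_n\cup E_n\land\forall y\in R\,(y\sw x\to y\in\neg G_n),\\[2pt]
\text{(d)}&x\in U:& x\in\up E_n
  &\exists y\in U\,(y\sw x\land y\in E_n),\\[2pt]
\text{(e)}&x\in T:& x\in F_n
  &\exists y\in T\,(y\ssw x\land y\in E_n),\\[2pt]
\text{(f)}&x\in U:& x\in W_n
  &x\in\up E_n\land\forall y\in T\,(y\sw x\to y\in\neg F_n),\\[2pt]
\text{(g)}&x\in S_0:& x\in\neg G_{n^2}
  &\exists y\in U\,(x\sw y\land y\in W_n),\\[2pt]
\text{(h)}&x\in R:& x\in\neg G_{n^2}
  &\forall y\in S_0\,(y\sw x\to y\in\neg G_{n^2}).
\end{array}
\]
Lines (a), (c) and (h) hold because deleting occurrences of the rarer
letter leads to the required sort without changing $\hi$. For (b),
every strict superword of a word in $G_n\cup E_n$ is in $G_n$. If
$x\notin G_n\cup E_n$, doubling one occurrence of its rarer letter
gives a strict superword in $X\setminus G_n$. For (d), keep an
occurrence of $abab$ or $baba$ in $x$, and keep further letters until
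each letter occurs $n$ times. Lines (e) and (f) hold because $B_3$ is
downward-closed and $n\geq5$. Line (g) follows from
Lemma~\ref{lem-square}, since $(a^nb)^n\in U$.

Each line describes an update, provided that the sorts mentioned on
its right-hand side hold the languages indicated there. In (c) and
(f), the first conjunct is obtained by including the case $y=x$ in
$\theta$.

Apply (a), (b), (c), (d) to $U$, each time reading the register with
the appropriate sign. Now $U$ holds $\up E_n$. Apply the duals of (a),
(b), (c), (e) to $T$, with the two registers exchanged. Now $T$ holds
$\neg F_n$. Then (f), (g), (h) write $\neg G_{n^2}$ on a third
register. These eleven updates leave the first two registers intact,
and do not depend on the initial contents of the other sorts.
Dualizing all of them, and exchanging the first two registers,
therefore lets us write $G_{n^2}$ on the fourth register. This proves
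the claim.

For $j\geq2$, start from a fixed formula with $n=16$ and apply the
claim $j-2$ times. We obtain a formula of size $O(j)$ for a language
$H$ that holds $\neg G_n$ on some register $R$, where $n=2^{2^j}$.
Then $Z_n=B_1\cap\down(H\cap R)$.
\end{proof}

\begin{remark}[On tightness]
Since $a^n\sim_n a^{n+1}$, the height of $Z_n$ exceeds $n$. Pure
formulas can thus define languages of height $2^{2^{\Omega(|\phi|)}}$.
This matches the upper bound of~\cite[Theorem~7.5]{KS19}.
\end{remark}

\subsection{Addition.}

\begin{lemma}
\label{lem-add}
From formulas $\phi_p$ and $\phi_q$ for numbers $p,q\geq1$, one can
build a formula of size $O(|\phi_p|+|\phi_q|)$ for $p+q$.
\end{lemma}
\begin{proof}
The words in $S_1$ are the $b^iab^j$ with $i+j\geq1$. Those with
$\max(i,j)\leq p$ form the set
\[
Y_p=S_1\setminus\up\bigl((B_2\setminus B_1)\cap G_p\bigr).
\]
We have $\Max(Y_{q+1})=\orb{b^{q+1}ab^{q+1}}$. Hence
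$Y_{p,q}=Y_p\setminus\up\Max(Y_{q+1})$ is described by
$\max(i,j)\leq p$ and $\min(i,j)\leq q$. On this set $i+j\leq p+q$,
and equality is attained if $p\geq q$. Therefore
$Z_{p+q}=B_1\cap\down(Y_{p,q}\cup Y_{q,p})$.
\end{proof}

\begin{corollary}
\label{cor-sums}
Given $e,j_1,\ldots,j_r$ in unary, a formula for
$e+2^{2^{j_1}}+\cdots+2^{2^{j_r}}$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
Combine the formulas of Theorem~\ref{thm-large} with
Lemma~\ref{lem-add} along a balanced binary tree. This multiplies the
total size by $r^{O(1)}$. Then apply the first equality
of~\eqref{eq-counts} $e$ times.
\end{proof}

\section{Words as sets of numbers}
\label{sec-sets}

Fix $M\geq3$ and let $\beta=M+2$. With a set $X\subseteq[1,M]$, whose
characteristic function we denote by $\chi$, we associate the word
\[
w_X=a\;ba^{\chi(1)}\;ba^{\chi(2)}\cdots ba^{\chi(\beta)}.
\]
It begins with $a$, ends with $b$, and satisfies
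$|w_X|_a<|w_X|_b=\beta$. The members of $\orb{w_X}$ are the
\emph{codes} of $X$, and $\cV$ is the set of all codes. In a code, the
letter counts identify $a$ and $b$, and the end that carries an $a$
gives the direction of reading. A code therefore determines its set.

\begin{lemma}
\label{lem-codes}
Let $u$ be a code of $X$. The sets that have a code below $u$ are
exactly the subsets of $X$. Those that have a code above $u$ are
exactly the supersets of $X$ in $[1,M]$. The same holds for the strict
relations.
\end{lemma}
\begin{proof}
Clearly $X\subseteq X'$ implies $w_X\sw w_{X'}$. Conversely, consider
two comparable codes. They use the same two letters, and the same
letter $b$ occurs $\beta$ times in both. An embedding must match these
occurrences in order, so it maps each of the $\beta+1$ gaps that they
delimit into the corresponding gap. Hence the two codes carry an $a$
at the same end, and the coded sets are included in one another. The
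strict case follows by comparing lengths.
\end{proof}

A formula \emph{defines} a family of subsets of $[1,M]$ if it defines
the set of all their codes. For families, $\up$, $\down$, $\up_<$,
$\down_<$ and $\Max$ refer to inclusion. By Lemma~\ref{lem-codes},
they are obtained from the operations on words by intersecting with
$\cV$.

\begin{proposition}
\label{prop-sets}
Given formulas of size at most $\ell$ for numbers $M,p,q,d\geq3$, one
can build formulas of size $O(\ell)$ that define
\begin{enumerate}
\item the family of all subsets of $[1,M]$;
\item the family of singletons $\{i\}\subseteq[1,M]$ with $p\leq i<q$;
\item the family of pairs $\{i,j\}\subseteq[1,M]$ with $|i-j|=d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider a word with two $a$'s and $d\geq3$ letters $b$. It has a
subword in $(S_1\cap G_2)\setminus B_2$ exactly when one of its $a$'s
has $b$'s on both sides. The words for which this fails are $aab^d$,
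$b^daa$ and $ab^da$. So
\[
\orb{ab^da}=\{x\in S_2\mid\hi(x)=d\}\setminus
\Bigl(B_2\cup\up\bigl((S_1\cap G_2)\setminus B_2\bigr)\Bigr).
\]
Let $D=\{x\in S_2\mid\hi(x)=\beta\}$. Its members have the form
$b^iab^eab^j$ with $i+e+j=\beta$, and we call $e$ their \emph{span}.
For $d\geq3$, those of span at least $d$ form the set
$D_d=D\cap\up\orb{ab^da}$. Those of span $0$ or $\beta$ form the set
$D\cap B_3$.

(1) We claim that $\cV$ consists of the words $x$ such that
\[
\lo(x)<\hi(x)=\beta,\qquad x\in\up\orb{ab^\beta},\qquad
x\notin\up\bigl((D\cap B_3)\cup D_{M+1}\bigr).
\]
Codes satisfy these conditions. Conversely, the first two conditions
say that, up to renaming and reversal, $x$ begins with $a$ and has
$|x|_a<|x|_b=\beta$. The third says that any two of its $a$'s are
separated by at least one and at most $M$ letters $b$. So $x$ is a
code. The conditions are definable since
$\orb{ab^\beta}=\{x\in B_2\cap S_1\mid\hi(x)=\beta\}$.

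(2) The codes of $\{i\}$ are the words of span $i$ in $\cV\cap D$. We
take $\cV\cap(D_p\setminus D_q)$.

(3) Let $i<j$. The subwords of $w_{\{i,j\}}$ in $D$ are $w_{\{i\}}$,
$w_{\{j\}}$ and $b^iab^{j-i}ab^{\beta-j}$. The last one begins and
ends with $b$, so it is not a code. We take
$\cV\cap S_3\cap\up\bigl(D_d\setminus(D_{d+1}\cup\cV)\bigr)$.
\end{proof}

\section{Complexity of the two-variable logic of subwords}
\label{sec-main}

\begin{theorem}[Exact complexity]
\label{thm-main}
Let $A$ be an alphabet with at least two letters.
\begin{enumerate}
\item The truth in $(A^*,\sw)$ of a $\Ctwo$ sentence $\phi$ with
constants and regular predicates can be decided in alternating time
$2^{2^{|\phi|^{O(1)}}}$ with $O(|\phi|)$ alternations. The problem
remains in $\AEE$ when $A$ is part of the input.
\item Deciding the truth in $(A^*,\sw)$ of pure $\FO^2$ sentences is
$\AEE$-hard.
\end{enumerate}
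Hence the pure, basic and extended versions of $\FO^2$ and of $\Ctwo$
are all $\AEE$-complete.
\end{theorem}

The hypothesis on $A$ is necessary. With one letter the structure is
$(\Nat,\leq)$, whose first-order theory is in
$\mathsf{PSPACE}$~\cite{FR79}.

\subsection{The upper bound.}
Let $d$ be the quantifier depth of $\phi$ and let $t\geq1$ bound its
thresholds. We express $\exists$ and $\forall$ with
$\exists^{\geq1}$. An atom that compares a variable with a constant
$w$ is a regular predicate, given by an automaton with $|w|+1$ states.
Altogether the automata of $\phi$ have $q=O(|\phi|)$ states. Let $\mu$
map a word to its boolean transition matrix on these states, and let
$s=2^{q^2}$. With $P$ as in~\eqref{eq-params}, define
\[
n_0=\max(P,t,8),\qquad n_{i+1}=(n_i+1)^{2k+6}.
\]

\begin{lemma}
\label{lem-types}
Let $\psi(x,y)$ be a subformula of $\phi$ of quantifier depth at most
$i$. The truth of $\psi(u,v)$ depends only on the
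$\equiv_{n_i}$-classes of $u$ and $v$, and on which of $=$, $\ssw$,
$\sqsupset$, $\perp$ relates them.
\end{lemma}
\begin{proof}
We use induction on $\psi$. The claim for $i$ implies the claim for
all larger indices, since the congruences get finer. It holds for
atoms because $\equiv_{n_0}$ preserves $\mu$, and it passes to boolean
combinations.

Consider $\exists^{\geq t'}y\,\psi(x,y)$, where the claim holds for
$\psi$ and $i$. The set $\{v\mid\psi(u,v)\}$ is a disjoint union of
sets $\{v\in L\mid v\mathrel{R}u\}$ with $L$ a class of
$\equiv_{n_i}$. The pairs $(L,R)$ that occur depend only on the
$\equiv_{n_i}$-class of $u$. Since $t'\leq t$, the values $\#_R(u,L)$
tell whether the union has at least $t'$ elements. By
Theorem~\ref{thm-transfer}, they depend only on the
$\equiv_{n_{i+1}}$-class of $u$. Quantification over $x$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(1)]
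Let $n=n_d$ and $N=(n+1)^{k+3}$. We have
$n\leq n_0^{(4k+12)^d}$ and $\log\log n_0=O(|\phi|^2)$, so
$\log\log N$ is polynomial in $|\phi|+k$. Decompose the solutions of a
quantified subformula as in the previous proof, and apply
Lemma~\ref{lem-witness}(1) to each part. This shows that every
quantifier can be restricted to words shorter than $(\ell+2)N$, where
$\ell$ is the length of the current value of the other variable.

An alternating machine evaluates $\phi$ from the top, starting with
both variables set to the empty word. At $\exists^{\geq t'}$ it
guesses $t'$ distinct words within the length bound, and universally
selects one of them. It branches at $\land$ and $\lor$, and switches
to the dual behaviour at $\neg$. Atoms are evaluated directly. All
words have length at most $(3N)^d$, so the running time is doubly
exponential in a polynomial of $|\phi|+k$. There are $O(|\phi|)$
alternations.
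\end{proof}

\subsection{The lower bound.}

\begin{proof}[Proof of Theorem~\ref{thm-main}(2)]
Fix a problem in $\AEE$. There are a polynomial $m=m(|w|)>|w|$ and a
deterministic polynomial-time one-tape machine $\cM$ with the
following property. For $\kappa=2^{2^m}$, an instance $w$ is positive
exactly when
\begin{equation}
\label{eq-game}
\exists c_1\,\forall c_2\,\exists c_3\cdots Q c_m\in\{0,1\}^\kappa:
\quad\cM\text{ accepts }w\#c_1\#c_2\cdots\#c_m.
\end{equation}
Indeed, $c_j$ lists the choices made in the $j$-th phase of the
alternating machine, and $\cM$ simulates the resulting run. We
translate~\eqref{eq-game} into a pure sentence in polynomial time.

\medskip\noindent\emph{The computation as a labelling.}
Choose $\rho=2^{2^{m+O(1)}}$ so that the inputs in~\eqref{eq-game} and
the runs of $\cM$ on them have length at most $\rho-3$. The input is
written from tape square $1$ on. We may assume that the head starts
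there, in a state that is not halting, and never moves further left.
Halting configurations are repeated forever. The squares $0$ and
$\rho$ then stay blank and are never scanned.

Write each configuration as a row of $\rho+1$ symbols from a fixed
alphabet $\Delta$, with the state attached to the scanned symbol.
Concatenate the rows, and call $s_0,\ldots,s_{\rho^2-1}$ the first
$\rho^2$ symbols. They include a halting configuration. We call their
indices \emph{cells}. The symbols $s_0,\ldots,s_{\rho+1}$ are the
initial row and one blank, and there is a fixed function $f$ such that
\[
s_i=f(s_{i-\rho-2},\,s_{i-\rho-1},\,s_{i-\rho})
\qquad\text{for }i\geq\rho+2.
\]
Let $I_j$ be the interval of cells that carries $c_j$ in the initial
row. Put $J_j=I_1\cup\cdots\cup I_j$ for $0\leq j\leq m$, and
$J_{m+1}=[0,\rho^2)$.

A \emph{label} is a symbol $\delta\in\Delta$, whose \emph{value} is
$\delta$, or a triple $(\delta_2,\delta_1,\delta_0)\in\Delta^3$, whose
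value is $f(\delta_2,\delta_1,\delta_0)$. The labels \emph{allowed} at
a cell $i$ are:
\begin{itemize}
\item the symbols $0$ and $1$, if $i\in J_m$;
\item the symbol $s_i$, which does not depend on $c_1,\ldots,c_m$, for
the other $i\leq\rho+1$;
\item the triples whose value does not carry the rejecting state, if
$i\geq\rho+2$.
\end{itemize}
For $e\in\{0,1,2\}$, a label $\gamma$ at cell $i$ \emph{clashes} with
a triple $(\delta_2,\delta_1,\delta_0)$ at cell $i+\rho+e$ if
$\delta_e$ is not the value of $\gamma$.

An allowed labelling of $J_m$ is a choice of $c_1,\ldots,c_m$. In any
allowed and clash-free extension to all cells, cell $i$ has value
$s_i$, by induction on $i$. Such an extension therefore exists exactly
when $\cM$ accepts.

\medskip\noindent\emph{Labellings as sets.}
Number the labels $1,\ldots,g$. Let $\Theta=\rho^2+\rho+2$ and
$M=(g+1)\Theta$. We represent the label $\gamma$ at cell $i$ by the
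\emph{point} $\gamma\Theta+i\in[1,M]$. The points with label $\gamma$
form the \emph{track} $[\gamma\Theta,\gamma\Theta+\rho^2)$, and the
tracks are disjoint.

Call a number \emph{cheap} if it is given as a sum of polynomially
many terms from $\{1,\kappa,\rho,\rho^2\}$.
Corollary~\ref{cor-sums} provides formulas for cheap numbers in
polynomial time, and $M$ is cheap. The cells split into polynomially
many intervals with cheap endpoints, on each of which the allowed
labels and membership in the sets $J_j$ are constant. By
Proposition~\ref{prop-sets}(2), we can thus define the family
$\mathcal{B}_j$ of those singletons that do \emph{not} represent an
allowed label at a cell of $J_j$.

Next, let $\gamma,\gamma'$ be labels and let
$d\in\{0,\rho,\rho+1,\rho+2\}$, with $\gamma\neq\gamma'$ if $d=0$. A
two-element set represents $\gamma$ at some cell $i$ together with
$\gamma'$ at cell $i+d$ exactly when
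\begin{itemize}
\item it is included in the union of the tracks of $\gamma$ and
$\gamma'$, and meets both; and
\item its elements are at distance $|(\gamma'-\gamma)\Theta+d|$.
\end{itemize}
The first condition is expressed by requiring and forbidding singleton
subsets. The distance in the second is at least $3$ and is cheap. This
is clear if $\gamma'\geq\gamma$. Otherwise the distance is
$(\gamma-\gamma'-1)\Theta+(\Theta-d)$, and $\Theta-d$ is one of
$\Theta$, $\rho^2+2$, $\rho^2+1$, $\rho^2$. By
Proposition~\ref{prop-sets}(3) and finite unions, we can thus define
the family $\mathcal{D}$ of pairs of points in the same cell, and the
family $\mathcal{K}$ of clashing pairs.

Every cell has an allowed label. Hence the allowed labellings of $J_j$
are represented by the family
\[
\cC_j=\Max\bigl(2^{[1,M]}\setminus\up(\mathcal{B}_j\cup\mathcal{D})\bigr),
\qquad 0\leq j\leq m+1.
\]
Formulas for $\mathcal{K}$ and for all the $\cC_j$ are computable in
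polynomial time.

\medskip\noindent\emph{The quantifiers.}
Let $\cG_m=\cC_m\cap\down(\cC_{m+1}\setminus\up\mathcal{K})$. This
family represents the choices of $c_1,\ldots,c_m$ for which $\cM$
accepts. For $j=m,\ldots,1$, let
\[
\cG_{j-1}=
\begin{cases}
\cC_{j-1}\cap\down\cG_j&\text{if $j$ is odd,}\\
\cC_{j-1}\setminus\down(\cC_j\setminus\cG_j)&\text{if $j$ is even.}
\end{cases}
\]
The supersets in $\cC_j$ of a member of $\cC_{j-1}$ keep
$c_1,\ldots,c_{j-1}$ and range over all values of $c_j$. By downward
induction, $\cG_j$ therefore represents the choices of
$c_1,\ldots,c_j$ that make the rest of~\eqref{eq-game} true. The
formula for $\cG_{j-1}$ contains a single copy of the formula for
$\cG_j$. So the sentence $\exists x\,(x\in\cG_0)$ is computable in
polynomial time, and it is true exactly when $w$ is a positive
instance.
\end{proof}

\section{Concluding remarks}

With two variables, the subword order on a binary alphabet is already
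as hard as Presburger arithmetic. Up to polynomial reductions, larger
alphabets, constants, regular predicates and threshold counting do not
make it harder.

The decidable logic of Kuske and Zetzsche~\cite{KZ19} also has
modulo-counting quantifiers and the cover relation, and our upper
bound does not include these. It relies on replacing one long witness
by many shorter ones, which preserves neither residues nor covers. It
would be interesting to know whether modulo counting alone keeps the
logic elementary.

\begin{thebibliography}{KuS23}

\bibitem[Ber80]{Berman80}
L.~Berman.
The complexity of logical theories.
\emph{Theoretical Computer Science}, 11:71--77, 1980.

\bibitem[FeR79]{FR79}
J.~Ferrante and C.~W. Rackoff.
\emph{The Computational Complexity of Logical Theories}.
Lecture Notes in Mathematics 718, Springer, 1979.

\bibitem[FiR74]{FiR74}
M.~J. Fischer and M.~O. Rabin.
Super-exponential complexity of Presburger arithmetic.
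In \emph{Complexity of Computation}, SIAM--AMS Proceedings 7,
pages 27--41, 1974.

\bibitem[HSZ17]{HSZ17}
S.~Halfon, Ph.~Schnoebelen, and G.~Zetzsche.
Decidability, complexity, and expressiveness of first-order logic over
the subword ordering.
In \emph{Proc.\ LICS 2017}. arXiv:1701.07470.

\bibitem[KS15]{KS15}
P.~Karandikar and Ph.~Schnoebelen.
Decidability in the logic of subsequences and supersequences.
In \emph{Proc.\ FSTTCS 2015}. arXiv:1510.03994.

\bibitem[KS19]{KS19}
P.~Karandikar and Ph.~Schnoebelen.
The height of piecewise-testable languages and the complexity of the
logic of subwords.
\emph{Logical Methods in Computer Science}, 15(2):6:1--6:27, 2019.

\bibitem[KuS20]{KuS20}
D.~Kuske and C.~Schwarz.
Complexity of counting first-order logic for the subword order.
In \emph{Proc.\ MFCS 2020}, LIPIcs 170, article 61.

\bibitem[KuS23]{KuS23}
D.~Kuske and C.~Schwarz.
Alternating complexity of counting first-order logic for the subword
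order.
\emph{Acta Informatica}, 60, 2023.

\bibitem[KZ19]{KZ19}
D.~Kuske and G.~Zetzsche.
Languages ordered by the subword order.
In \emph{Proc.\ FoSSaCS 2019}. arXiv:1901.02194.

\bibitem[MT15]{MT15}
T.~Masopust and M.~Thomazo.
On $k$-piecewise testability (preliminary report).
arXiv:1412.1641v2, 2015.

\bibitem[Sim75]{Simon75}
I.~Simon.
Piecewise testable events.
In \emph{Automata Theory and Formal Languages}, LNCS 33,
pages 214--222, Springer, 1975.

\end{thebibliography}

\end{document}
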